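\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,tikz}

\newtheorem{Thm}{Theorem}
\newtheorem{Lem}{Lemma}[section]
\newtheorem{Prop}[Lem]{Proposition}
\numberwithin{equation}{section}
\newcommand{\br}[1]{\langle #1\rangle}
\newcommand{\eps}{\varepsilon}

\title[Almost alternating diagrams of the trivial knot]
{A short proof of Tsukamoto's theorem on almost alternating diagrams
of the trivial knot}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Tsukamoto found a flyped tongue in every strongly reduced almost alternating
diagram of the trivial knot. We give a short combinatorial proof of his theorem.
One term of the Kauffman bracket, compared with the Gordon--Litherland signature
formula, forces the dealternator to lie on a triangle in each Tait graph.
The two triangles outline the tongue.
\end{abstract}

\maketitle

\section{Introduction}

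This paper is about recognizing the trivial knot from a diagram that is nearly
alternating. All diagrams are knot diagrams on $S^2$. A \emph{segment} is an arc
of the projection between consecutive crossings, and a \emph{region} is a
component of the complement of the projection. Four \emph{corners} of regions
meet at each crossing. The crossing is \emph{nugatory} if two opposite corners
belong to the same region. For alternating diagrams the answer is classical.

\begin{Thm}[Bankwitz \cite{Ba}]\label{T:Ba}
An alternating diagram with at least one crossing and no nugatory crossing
represents a non-trivial knot.
\end{Thm}

Following Adams et al.\ \cite{Ad}, we call a non-alternating diagram
\emph{almost alternating} if it becomes alternating when one crossing, the
\emph{dealternator}, is changed. A \emph{kink} is a monogon region. A
\emph{trivial clasp} is a bigon region that a Reidemeister move of type II
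removes. A diagram with no kink and no trivial clasp is \emph{strongly reduced}.
One may prefer to forbid all nugatory crossings in this definition. That is a
stronger hypothesis, so Theorem~\ref{T:Main} covers both conventions.

Let $\lambda$ be a segment from the dealternator $\delta$ to another crossing
$q$, and let $O_l$ and $O_r$ be the regions on its two sides. Name the regions
around $\delta$ in cyclic order $O_l,O_r,P_r,P_l$, and those around $q$ in cyclic
order $O_l,O_r,Q_r,Q_l$. The diagram has a \emph{flyped tongue} at $\lambda$ if
there are two further crossings $x_l,x_r$ such that $P_i$ and $Q_i$ occupy
opposite corners at $x_i$, for $i=l,r$ (see \cite[Section~6]{Ts2}). This is the
configuration of Figure~\ref{F:tongue} or its mirror image, where $W_l$ and $W_r$
are alternating $2$-tangles, possibly without crossings.

\begin{figure}[ht]
\centering
\begin{tikzpicture}[thick]
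\draw (0,-1.7)--(0,1.7);
\foreach \s in {-1,1}{
  \begin{scope}[xscale=\s]
  \draw (.14,1) .. controls (1,1) and (1.4,.7) .. (2,0);
  \draw (.14,-1) .. controls (1,-1) and (1.4,-.7) .. (2,0);
  \draw (2,0) .. controls (2.5,.8) and (2.9,.6) .. (3.4,.1);
  \draw (3.6,-.1)--(4.2,-.7);
  \draw (2,0) .. controls (2.5,-.8) and (2.9,-.6) .. (3.5,0) -- (4.2,.7);
  \filldraw[fill=gray!25] (2,0) circle (.55);
  \end{scope}}
\node at (.25,1.3) {$\delta$};  \node at (.25,-1.3) {$q$};
\node at (.2,.45) {$\lambda$};
\node at (-.8,0) {$O_l$};       \node at (.8,0) {$O_r$};
\node at (-2,1.15) {$P_l$};     \node at (2,1.15) {$P_r$};
\node at (-2,-1.15) {$Q_l$};    \node at (2,-1.15) {$Q_r$};
\node at (-2,0) {$W_l$};        \node at (2,0) {$W_r$};
\node at (-3.5,.5) {$x_l$};     \node at (3.5,.5) {$x_r$};
\end{tikzpicture}
\caption{A flyped tongue}\label{F:tongue}
\end{figure}

Our purpose is to give a new proof of the main theorem of \cite{Ts2}.

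\begin{Thm}[Tsukamoto {\cite[Theorem~4]{Ts2}}]\label{T:Main}
If an almost alternating diagram is strongly reduced and represents the trivial
knot, then it contains a flyped tongue.
\end{Thm}

\subsection{Simplifying diagrams of the trivial knot}
After flypes, a flyped tongue admits an untongue or untwirl move, which lowers
the number of crossings. Tsukamoto deduces that these moves take every reduced
almost alternating diagram of the trivial knot to a member of one explicit family
\cite[Theorem~5]{Ts2}. This also describes the alternating diagrams that have an
unknotting crossing. His deduction needs only Theorems~\ref{T:Ba}
and~\ref{T:Main}, so it can follow the present proof without change.

\subsection{Organization of the paper}
The proof in \cite{Ts2} studies a spanning disk by Menasco's crossing-ball
technique, and it relies on a parallel study of splitting spheres in \cite{Ts1}.
McCoy \cite{Mc} gave a second proof of the simplification theorem. It uses
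changemaker lattices, and through them Donaldson's theorem and Heegaard Floer
homology. Our proof uses Theorem~\ref{T:Ba}, the additivity of knot genus, and
the two classical formulas recalled in Section~\ref{S:pre}. It uses no result of
\cite{Ts1,Ts2,Mc}.

The closest earlier work is that of Dasbach and Lowrance \cite{DL}. They
expressed the extreme coefficients of the bracket of an almost alternating
diagram through the triangles of the Tait graphs that contain the dealternator,
and they treated the case of a triangle in both graphs. They also determined the
signature. Our Lemma~\ref{L:lead} (for $d\ge3$) and Lemma~\ref{L:sig} are
special cases of their results, which we prove directly. Lowrance and
Spyropoulos \cite{LS} computed the next coefficients and showed that a
non-alternating knot with an almost alternating diagram has non-trivial Jones
polynomial. We need neither those coefficients nor that theorem. The idea of
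comparing the degree of the Jones polynomial with the signature is also older;
see Murasugi \cite{Mu}.

The step that appears to be new is Proposition~\ref{P:tri}. If the dealternator
lies on no triangle of a Tait graph, the leading term of the bracket determines
the writhe, while the signature bounds it. The two are compatible only if the
graph has at most three faces, and this is easily excluded.

In Section~\ref{S:br} we compute the leading term. In Section~\ref{S:tri} we
find the triangle. In Section~\ref{S:proof} we assemble the flyped tongue from
two such triangles.

\section{Preliminary}\label{S:pre}

Throughout, $D$ is an almost alternating diagram with $c$ crossings and a chosen
dealternator $\delta$.

\subsection{The Tait graphs}
A crossing has an $A$-smoothing and a $B$-smoothing, each of which joins one pair
of opposite corners. An alternating diagram has a chessboard coloring in which
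every $A$-smoothing joins white corners. We take this coloring for $D$ with
$\delta$ changed. Thus in $D$,
\begin{equation}\label{E:col}
\text{the $A$-smoothing joins black corners at $\delta$, and white corners
elsewhere.}
\end{equation}

The \emph{Tait graph} $G$ has a vertex in each black region and an edge through
each crossing. We identify edges with crossings. The white regions give the dual
graph $G^*$ in the same way. Both are connected plane graphs. If $G$ has $n$
vertices and $f$ faces, then
\begin{equation}\label{E:euler}
c=n+f-2 .
\end{equation}
A crossing is nugatory exactly when it is a loop or a bridge of $G$. Changing all
the crossings of $D$ exchanges the colors, and hence exchanges $G$ and $G^*$.

\subsection{The Kauffman bracket}
A \emph{state} is a choice of smoothing at every crossing. Put $z=-A^2-A^{-2}$.
A state with $i$ smoothings of type $A$, $j$ smoothings of type $B$ and $b$
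resulting circles has weight $A^{i-j}z^{b-1}$. The \emph{bracket} of a diagram is
the sum of the weights of its states. In this convention, the
orientation-preserving smoothing is the $A$-smoothing at a positive crossing and
the $B$-smoothing at a negative one.

\begin{Thm}[Kauffman \cite{Ka}]\label{T:Ka}
A diagram of the trivial knot with writhe $w$ has bracket $(-A^3)^w$.
\end{Thm}

\subsection{The signature}
We state the Gordon--Litherland formula with its correction term written in
terms of crossing signs, as in \cite[Section~3]{Mc}.

\begin{Thm}[Gordon and Litherland \cite{GL}]\label{T:GL}
Take a chessboard-colored oriented diagram of a knot $K$, with $n$ black regions.
Let $\mu$ be the sum of the signs of those crossings at which the
orientation-preserving smoothing joins the white corners. Then
\[
\sigma(K)=\operatorname{sign}(M)-\mu ,
\]
where $M$, the Goeritz matrix of the black regions, is a symmetric matrix of size
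$n-1$.
\end{Thm}

We use only the consequence that $\mu\le n-1$ when $K$ is trivial.

\section{The bracket of an almost alternating diagram}\label{S:br}

In this section assume that $D$ has no nugatory crossing. Then the ends $u,v$ of
$\delta$ in $G$ are distinct, and they are joined by a path in $G-\delta$. Let
$d\ge1$ be the length of a shortest such path.

\begin{Lem}\label{L:lead}
Suppose that $d\ne2$. Put $\eps=1$ if $d=1$, and $\eps=2$ if $d\ge3$. Then the
term of highest degree in the bracket $\br D$ is
\[
(-1)^{n-1}A^{\,c+2n-4\eps}.
\]
\end{Lem}

\begin{proof}
Record a state by the set $S$ of edges at which it joins the black corners. Regard
$S$ as a subgraph containing all $n$ vertices, and let it have $n-r(S)$
components. The circles of the state bound a regular neighborhood of this
subgraph. The neighborhood is a planar surface of Euler characteristic $n-|S|$,
so the number of circles is
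\[
b(S)=n-2r(S)+|S| .
\]

For each $S$ not containing $\delta$, add the weights of $S$ and
$S\cup\{\delta\}$. By \eqref{E:col} the result is
\[
t(S)=A^{c-1-2|S|}\bigl(A\,z^{\,b(S\cup\{\delta\})-1}+A^{-1}z^{\,b(S)-1}\bigr),
\]
and $\br D$ is the sum of the $t(S)$. Call $S$ \emph{joining} if it contains a path
from $u$ to $v$. Adding $\delta$ raises $b$ by one if $S$ is joining, and lowers it
by one otherwise. Since $Az+A^{-1}=-A^3$ and $A+A^{-1}z=-A^{-3}$, we obtain the
following table.
\[
\renewcommand{\arraystretch}{1.4}
\begin{array}{l|l|l}
S & t(S) & \text{leading term of }t(S)\\ \hline
\text{joining} & -A^{c+2-2|S|}\,z^{\,b(S)-1} & (-1)^{n+|S|}A^{\,c+2n-4r(S)}\\
\text{not joining} & -A^{c-4-2|S|}\,z^{\,b(S)-2}
  & (-1)^{n+|S|-1}A^{\,c+2n-8-4r(S)}
\end{array}
\]
The integer $r(S)$ is the number of edges in a maximal forest of $S$. Hence
$r(S)\ge d$ if $S$ is joining. Also $r(S)\ge1$ if $S\neq\emptyset$, because $G$ has
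no loops.

If $d\ge3$, the empty set gives the leading term $(-1)^{n-1}A^{c+2n-8}$, and every
other $t(S)$ has degree at most $c+2n-12$.

If $d=1$, the largest degree in the table is $c+2n-4$. It is attained exactly by
the joining sets with $r(S)=1$. These are the non-empty sets of edges of
$G-\delta$ with ends $u$ and $v$. Their leading coefficients add up to
$(-1)^n\sum_{S\ne\emptyset}(-1)^{|S|}=(-1)^{n-1}$.
\end{proof}

\section{The Tait graph of an almost alternating diagram of the trivial knot}
\label{S:tri}

From now on $D$ is strongly reduced and represents the trivial knot. A
\emph{$1$-tangle disk} is a disk in $S^2$ whose boundary meets the projection
transversely in exactly two points, neither of them a crossing. We begin with the
standard observation that $D$ is prime (compare \cite[Proposition~5.1]{Ts2}).

\begin{Lem}\label{L:prime}
A $1$-tangle disk that does not contain $\delta$ contains no crossing. Moreover,
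$D$ has no nugatory crossing.
\end{Lem}

\begin{proof}
Suppose that a circle $C$ meets the projection only at a crossing $x$, where it
passes through two opposite corners. Shrinking either disk bounded by $C$ gives a
$1$-tangle disk that misses $x$. This disk contains a crossing, since otherwise
$D$ would have a kink at $x$.

Assume that the first statement fails, and take a counterexample $\Delta$ with the
fewest crossings. Replace the part of $D$ outside $\Delta$ by a simple arc. The
result is an alternating diagram $D_1$ of a connected summand of the trivial knot.
This summand is trivial, because genus is additive \cite[Chapter~2]{Li}. By
Theorem~\ref{T:Ba}, $D_1$ has a nugatory crossing, and hence a circle $C$ as above.
As $D_1$ is a simple arc outside $\Delta$, we can push $C$ into $\Delta$. The disk
that $C$ bounds in $\Delta$ then shrinks to a counterexample with fewer crossings,
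a contradiction.

A nugatory crossing of $D$ would give two disjoint $1$-tangle disks, each
containing a crossing. One of them would miss $\delta$, contrary to the first
statement.
\end{proof}

Orient $D$, and let $p$ be the number of its positive crossings.

\begin{Lem}\label{L:sig}
We have $p\le n$.
\end{Lem}

\begin{proof}
By \eqref{E:col}, the crossings counted by $\mu$ in Theorem~\ref{T:GL} are the
positive crossings other than $\delta$, together with $\delta$ if it is negative.
So $\mu=p-1$, whichever sign $\delta$ has. Since the signature is zero,
$p-1\le n-1$.
\end{proof}

\begin{Prop}\label{P:tri}
The dealternator lies on a triangle, that is, a cycle of length three, in $G$.
\end{Prop}

\begin{proof}
By Lemma~\ref{L:prime}, Section~\ref{S:br} applies to $D$, and we must show that
$d=2$. Suppose not. The writhe of $D$ is $2p-c$, so Theorem~\ref{T:Ka} and
Lemma~\ref{L:lead} give
\[
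(-1)^{c}A^{\,6p-3c}=(-1)^{n-1}A^{\,c+2n-4\eps}.
\]
Substitute $c=n+f-2$ from \eqref{E:euler}. The signs show that $f$ is odd. The
exponents show that
\[
2(2+\eps-f)=3(n-p).
\]
The right side is non-negative by Lemma~\ref{L:sig}. Therefore
\[
f\ \text{is odd},\qquad f\le 2+\eps,\qquad f\equiv 2+\eps \pmod 3 .
\]

If $\eps=2$, these conditions force $f=1$. Then $G$ is a tree, which is impossible
because $G$ has no bridges.

If $\eps=1$, they force $f=3$. In this case $d=1$, so $\delta$ and another edge
form a cycle of length two. One of the two disks bounded by this cycle contains
exactly one of the three faces. An edge inside that disk would have the same face
on both sides, and so would be a bridge. Hence the cycle bounds a face, and $D$ has
a bigon region with one corner at $\delta$ and one at another crossing. The two
segments of this bigon alternate once $\delta$ is changed, so in $D$ they do not.
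The bigon is therefore a trivial clasp, a contradiction.
\end{proof}

\section{Proof of Theorem \ref{T:Main}}\label{S:proof}

Apply Proposition~\ref{P:tri} to $D$ and to its mirror image. We obtain a triangle
$T$ in $G$ and a triangle $T^*$ in $G^*$, both containing $\delta$. They are simple
closed curves on $S^2$ that meet only at their common crossings, and they meet
transversely there. The number of such points is even and lies between one and
three, so it is two. We may therefore write the edge sets as
\[
T=\{\delta,q,x_r\},\qquad T^*=\{\delta,q,x_l\},
\]
where the four crossings $\delta,q,x_l,x_r$ are distinct. Name the vertices so that
the triangles read cyclically
\[
T:\ O_l,\ \delta,\ P_r,\ x_r,\ Q_r,\ q;
\qquad
T^*:\ O_r,\ \delta,\ P_l,\ x_l,\ Q_l,\ q .
\]
Then $P_i$ and $Q_i$ occupy opposite corners at $x_i$, for $i=l,r$. Since $O_l$ is
opposite $P_r$ and $O_r$ is opposite $P_l$, the regions around $\delta$ are
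$O_l,O_r,P_r,P_l$ in cyclic order. Likewise those around $q$ are
$O_l,O_r,Q_r,Q_l$. It remains to find the segment $\lambda$.

The two circles $T$ and $T^*$ cut $S^2$ into four disks. Each disk is bounded by an
arc of $T$ and an arc of $T^*$ running from $\delta$ to $q$, and it is entered by
exactly one segment end at $\delta$ and one at $q$. Consider the disk bounded by
the arcs through $O_l$ and $O_r$. Its boundary meets the projection only at
$\delta$ and $q$, so it shrinks to a $1$-tangle disk that misses $\delta$. By
Lemma~\ref{L:prime} it has no crossing in its interior. The two segment ends
therefore belong to a single segment $\lambda$ from $\delta$ to $q$, with $O_l$ and
$O_r$ on its two sides. Thus $D$ has a flyped tongue at $\lambda$.

To recover Figure~\ref{F:tongue}, take for $i=l,r$ the disk bounded by the arc
through $O_i$ and the arc through $x_i$. It is entered by one segment end at
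$\delta$, one at $q$ and two at $x_i$, and the dealternator is not in its interior.
It is the disk of the alternating $2$-tangle $W_i$. \qed

\end{document}
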